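\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\dbar}{\bar{d}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\NTP}{\operatorname{NTP}}
\newcommand{\anchor}{\mbox{\ooalign{\hidewidth$|$\hidewidth\cr\raisebox{-.9ex}{$\smile$}\cr}}}
\newcommand{\ind}[2]{\mathrel{\anchor^{#1}_{#2}}}

\title{A short proof of the forking criterion for Henson graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

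\begin{document}

\begin{abstract}
Let $T_n$ be the theory of the generic $K_n$-free graph, where $n\geq 3$. Conant described dividing in $T_n$ in terms of cliques, and showed that it agrees with forking for complete types but not for formulas. We give short proofs of these results. A single argument, using graph homomorphisms, describes both forking and dividing, for complete types and for conjunctions of literals. A count of edges then gives a forking and nondividing formula over every base set.
\end{abstract}

\maketitle

\section{Introduction}

A set $C$ is an \emph{extension base} if no consistent type with parameters in $C$ forks over $C$. This is necessary for forking and dividing to agree over $C$. Chernikov and Kaplan \cite{ChKa} proved that it is sufficient in $\NTP_2$ theories, and asked what happens outside that class. Conant \cite{Co} found a counterexample in the theory $T_n$ of the generic $K_n$-free graph. To state his result, say that a set $Y$ of vertices is \emph{$n$-bound} to a set $Z$ if, for some $0<k<n$, there are $k$ vertices of $Y$ that are all adjacent to every vertex of one $(n-k)$-clique in $Z$.

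\begin{theorem*}[Conant]
Let $n\geq 3$. For small subsets $A,B,C$ of a monster model of $T_n$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\tp(A/BC)$ does not fork over $C$.
\item $\tp(A/BC)$ does not divide over $C$.
\item $A\cap B\subseteq C$, and every subset of $B\setminus C$ that is $n$-bound to $AC$ is $n$-bound to $C$.
\end{enumerate}
In particular, every set is an extension base. Nevertheless, some formula forks without dividing.
\end{theorem*}

The proof of the equivalence in \cite{Co} has three stages. Dividing is first characterized for conjunctions of literals, by placing the monster model inside a saturated random graph and using the description of dividing there. This is transferred to complete types. Forking is then treated by means of an auxiliary independence relation and a further analysis of cliques. The example rests on a separate case analysis of indiscernible sequences of $4$-tuples. Conant and Kruckman \cite{CoKr} later extended $(i)\Leftrightarrow(ii)$ to types over algebraically closed sets in free amalgamation theories with disintegrated algebraic closure. That statement does not say which types divide.

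We replace the three stages by one. We regard the variables of a type as new vertices, carrying only the edges that the type demands. Realizations are then homomorphisms, and the resulting graph describes a completion of the type over every larger set. If the type forks, one of these completions divides, and this produces an $n$-clique containing a variable. Since variables have no neighbors among the added parameters, the clique points straight back to the original ones. So forking gives the combinatorial condition directly, with no prior description of dividing. Neither the random graph nor an auxiliary independence relation is needed, and Conant's criteria for types and for formulas are special cases of the same statement (Theorem \ref{main}). For the example, we observe that either an entry of the indiscernible sequence already realizes the formula along the rest of the sequence, or the sequence has few edges. This removes the case analysis and works over any base.

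Several ingredients come from \cite{Co}: the notion of being $n$-bound, the use of solutions and extensions without unnecessary edges, and the idea of moving cliques between an indiscernible sequence and its first term. The sequence in Lemma \ref{diagonal} is a symmetric variant of \cite[Construction 4.3]{Co}; for an edgeless tuple over the empty set it also appears in \cite[Section 2]{MaSh}. No result of these papers is assumed. Statement numbers for \cite{Co} refer to the arXiv version of January 2014.

\section{Model Theoretic Preliminaries}

We work in a monster model. Parameter sets and tuples are small, but may be infinite. Juxtaposition denotes union, and a tuple is sometimes identified with its set of entries.

\begin{definition}
Let $\pi(\xbar,\ybar)$ be a set of formulas over $C$.
\begin{enumerate}
\item $\pi(\xbar,\bbar)$ \textbf{divides over $C$} if $\bigcup_{l<\omega}\pi(\xbar,\bbar^l)$ is inconsistent for some $C$-indiscernible sequence $(\bbar^l)_{l<\omega}$ starting with $\bbar$.
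\item $\pi(\xbar,\bbar)$ \textbf{forks over $C$} if it implies a finite disjunction of formulas that divide over $C$.
\end{enumerate}
We write $A\ind{d}{C}B$ when $\tp(A/BC)$ does not divide over $C$, and $A\ind{f}{C}B$ when it does not fork over $C$.
\end{definition}

We use two general consequences of compactness (see \cite[Section 7.1]{TeZi}).

\begin{fact}\label{basic}
Let $\pi$ be a partial type over $B\supseteq C$.
\begin{enumerate}[$(a)$]
\item $\pi$ divides over $C$ if and only if it implies a formula that divides over $C$. Hence dividing depends only on $\pi$ up to equivalence, and implies forking.
\item $\pi$ forks over $C$ if and only if, for some $D\supseteq B$, all completions of $\pi$ over $D$ divide over $C$.
\end{enumerate}
\end{fact}

\section{Graphs}

Graphs are undirected and have no loops. The edge relation is $R$, and $X\R Y$ means that every vertex of $X$ is adjacent to every vertex of $Y$. A \textbf{homomorphism} is a map that sends edges to edges. It is injective on cliques, so \emph{a graph with a homomorphism to a $K_n$-free graph is $K_n$-free}.

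Fix $n\geq 3$. Let $T_n$ be the theory of the Fra\"{\i}ss\'e limit of the finite $K_n$-free graphs \cite{He}, and let $\HH$ be its monster model. All we need about $\HH$ is the following standard consequence of the Fra\"{\i}ss\'e construction and saturation (see \cite[Section 4.4]{TeZi}).

\begin{fact}\label{embed}
$T_n$ has quantifier elimination. A small $K_n$-free graph containing $C\subset\HH$ as an induced subgraph embeds in $\HH$ over $C$.
\end{fact}

\begin{definition}
Let $Y$ and $Z$ be sets of vertices in a graph. Then $Y$ is \textbf{$n$-bound} to $Z$, written $K_n(Y/Z)$, if there are a nonempty $Y_0\subseteq Y$ and a nonempty clique $Q\subseteq Z$ with $Q\R Y_0$ and $|Q|+|Y_0|=n$.
\end{definition}

Note that a clique in $\HH$ is not $n$-bound to any subset of $\HH$.

\begin{definition}
An \textbf{$R$-type over $B$} is a consistent set $\pi(\xbar)$ of formulas of the forms $x\R v$, $\neg(x\R v)$ and $x\neq v$, where $x\in\xbar$ and $v\in B\xbar$. The graph $G_\pi$ is obtained from $\HH$ by adding the variables $\xbar$ as new vertices, and an edge between $x$ and $v$ for each formula $x\R v$ in $\pi$.
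\end{definition}

Every realization $\abar$ of $\pi$ gives a homomorphism $G_\pi\to\HH$, fixing $\HH$ and sending $\xbar$ to $\abar$. Therefore $G_\pi$ is $K_n$-free, and $\xbar$ satisfies in $G_\pi$ the negative formulas of $\pi$ as well as the positive ones. For $D\supseteq B$, let $\pi_D$ be the set of all literals (atomic or negated atomic formulas) over $D$ that $\xbar$ satisfies in $G_\pi$. By Fact \ref{embed}, $\pi_D$ axiomatizes a completion of $\pi$ over $D$.

The \textbf{columns} of a sequence $(\bbar^l)_{l<\omega}$ are the sets $\{b^l_i:l<\omega\}$, one for each index $i$.

\begin{lemma}\label{columns}
Let $(\bbar^l)_{l<\omega}$ be $C$-indiscernible in $\HH$, where the entries of $\bbar^0$ are distinct and lie outside $C$. Then the columns avoid $C$, contain no edges, and are pairwise disjoint.
\end{lemma}

\begin{proof}
Each $\bbar^l$ has distinct entries outside $C$. An edge inside a column would make that column an infinite clique. If $b^l_i=b^m_j$ with $l<m$, then $b^1_j=b^0_i=b^2_j=b^1_i$ by indiscernibility, so $i=j$.
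\end{proof}

\section{Dividing in $T_n$}

This section gives a sufficient condition for dividing. It comes from an indiscernible sequence whose diagonal is a clique.

\begin{lemma}\label{diagonal}
Let $\bbar=(b_0,\ldots,b_{k-1})$ consist of distinct vertices of $\HH\setminus C$, with $0<k<n$ and $\neg K_n(\bbar/C)$. Then $\bbar$ starts a $C$-indiscernible sequence $(\bbar^l)_{l<\omega}$ of pairwise disjoint tuples in which $\{b^0_0,\ldots,b^{k-1}_{k-1}\}$ is a clique.
\end{lemma}

\begin{proof}
Let $F$ be the graph $C\bbar$ with all missing edges inside $\bbar$ added. An $n$-clique of $F$ would meet both $C$ and $\bbar$, and so give $K_n(\bbar/C)$. Hence $F$ is $K_n$-free.

Form a graph from $C$ and disjoint copies $\bbar=\bbar^0,\bbar^1,\ldots$ of $\bbar$ over $C$ where, for $l\neq m$, we join $b^l_i$ to $b^m_j$ exactly when $i\neq j$. Erasing superscripts is a homomorphism to $F$, so this graph embeds in $\HH$ over $C\bbar$. Every permutation of the superscripts is an automorphism of the graph, so the sequence is $C$-indiscernible by quantifier elimination.
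\end{proof}

A single vertex is a clique, so the case $k=1$ shows that $x=b$ divides over $C$ whenever $b\notin C$.

\begin{definition}
Let $\pi(\xbar)$ be an $R$-type over $B\supseteq C$. An \textbf{obstruction} for $\pi$ over $C$ is a set $Y\subseteq B\setminus C$ that, in $G_\pi$, is $n$-bound to $C\xbar$ but not to $C$.
\end{definition}

If $Y_0$ and $Q$ witness $K_n(Y/C\xbar)$ for an obstruction $Y$, then $Y_0$ is also an obstruction. So we may always assume $Y=Y_0$, and in particular $0<|Y|<n$.

\begin{proposition}\label{divides}
An $R$-type with an obstruction over $C$ divides over $C$.
\end{proposition}

\begin{proof}
Let $\pi(\xbar)$ be the type. Take an obstruction $\bbar=(b_0,\ldots,b_{k-1})$, with $0<k<n$, and an $(n-k)$-clique $Q\subseteq C\xbar$ such that $Q\R\bbar$ in $G_\pi$. Let $\theta(\xbar,\ybar)$ be the formula over $C$ saying that the members of $Q$ are pairwise adjacent and $Q\R\ybar$. Then $\pi$ implies $\theta(\xbar,\bbar)$. Along the sequence of Lemma \ref{diagonal}, a common solution of the formulas $\theta(\xbar,\bbar^l)$ would turn $Q\cup\{b^0_0,\ldots,b^{k-1}_{k-1}\}$ into an $n$-clique of $\HH$. So $\theta(\xbar,\bbar)$ divides over $C$.
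\end{proof}

\section{Forking for $R$-types and complete types}

We now obtain an obstruction from forking alone.

\begin{theorem}\label{main}
For an $R$-type $\pi(\xbar)$ over $B\supseteq C$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\pi$ has an obstruction over $C$.
\item $\pi$ divides over $C$.
\item $\pi$ forks over $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{divides} and Fact \ref{basic}$(a)$, only $(iii)\Rightarrow(i)$ remains. If $\pi$ forks over $C$, then $\pi_D$ divides over $C$ for some $D\supseteq B$, by Fact \ref{basic}$(b)$. Write $\pi_D=p(\xbar,\dbar)$, where $\dbar$ lists $D\setminus C$ without repetition. Take a $C$-indiscernible sequence $(\dbar^l)_{l<\omega}$, starting with $\dbar$, such that $\bigcup_{l<\omega}p(\xbar,\dbar^l)$ is inconsistent. Let $E$ be the union of its columns. By Lemma \ref{columns}, $E$ avoids $C$, and the map
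\[
f\colon E\to D\setminus C,\qquad f(d^l_i)=d_i,
\]
is well defined and injective on cliques.

Define a graph $G$ on $CE\xbar$ as follows. On $CE$ it agrees with $\HH$, on $C\xbar$ it agrees with $G_\pi$, and $x\in\xbar$ is joined to $e\in E$ exactly when $x\R f(e)$ in $G_\pi$. Since $\dbar^l\equiv_C\dbar$ for all $l$,
\begin{equation}
\text{$e$ (in $G$) and $f(e)$ (in $G_\pi$) have the same neighbors in $C\xbar$,}\tag{$*$}
\end{equation}
and $\xbar$ satisfies every $p(\xbar,\dbar^l)$ in $G$. So $G$ does not embed in $\HH$ over $CE$. By Fact \ref{embed}, it has an $n$-clique $Q\cup Z$, with $Q\subseteq C\xbar$ and $Z\subseteq E$. As $CE$ and $C\xbar$ are $K_n$-free, $Q$ contains a variable and $Z$ is nonempty.

We check that $Y=f(Z)$ is an obstruction. We have $|Y|=|Z|$, and $Q\R Y$ in $G_\pi$ by $(*)$, so $K_n(Y/C\xbar)$. Each vertex of $Y$ is adjacent in $G_\pi$ to a variable, so $Y\subseteq B\setminus C$. Finally, $Z$ is a clique in $\HH$, so it is not $n$-bound to $C$. By $(*)$, neither is $Y$.
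\end{proof}

The equivalence stated in the introduction, which is \cite[Theorem 5.3]{Co}, is the case of a complete type.

\begin{corollary}\label{types}
For $A,B,C\subset\HH$, each of $A\ind{f}{C}B$ and $A\ind{d}{C}B$ is equivalent to the following condition: $A\cap B\subseteq C$, and $K_n(Y/AC)$ implies $K_n(Y/C)$ for every $Y\subseteq B\setminus C$. In particular, every set is an extension base.
\end{corollary}

\begin{proof}
If $b\in(A\cap B)\setminus C$, then all three statements fail, since $x=b$ divides over $C$. Otherwise, let $\abar$ list $A\setminus C$ without repetition; omitting $A\cap C$ affects neither forking nor dividing over $C$. As $\abar$ avoids $BC$, the type $\tp(\abar/BC)$ is axiomatized by an $R$-type $\pi(\xbar)$ over $BC$, and $\xbar\mapsto\abar$ identifies the subgraph $BC\xbar$ of $G_\pi$ with $ABC$. Apply Theorem \ref{main}. For the last assertion, take $B=C$.
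\end{proof}

The criterion for formulas \cite[Theorems 4.5 and 4.6$(a)$]{Co} is the case of a finite $R$-type. We get it for forking as well as for dividing.

\begin{corollary}\label{formulas}
Let $\bbar$ be a tuple from $\HH\setminus C$. Let $\varphi(\xbar,\bbar)$ be a consistent conjunction of literals over $C\bbar$, with no conjunct $x_i=x_j$ for $i\neq j$ and no conjunct $x_i=c$ for $c\in C$. Then $\varphi(\xbar,\bbar)$ forks over $C$ if and only if it divides over $C$, and this happens exactly when one of the following holds.
\begin{enumerate}[$(i)$]
\item Some conjunct is $x_i=b_j$.
\item There is $Y\subseteq\bbar$, with $0<|Y|<n$, such that $\neg K_n(Y/C)$ and such that $K_n(Y/C\abar)$ for every $\abar\models\varphi(\xbar,\bbar)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $(i)$ holds, the formula divides. Otherwise, discard the conjuncts $x_i=x_i$ and those without variables. The rest form an $R$-type $\pi$ over $C\bbar$. For $Y\subseteq\bbar$, we have $K_n(Y/C\xbar)$ in $G_\pi$ if and only if $K_n(Y/C\abar)$ for every $\abar\models\pi$: from left to right because realizations give homomorphisms fixing $Y$, and from right to left by realizing $\pi_{C\bbar}$. So $(ii)$ says that $\pi$ has an obstruction, and Theorem \ref{main} applies.
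\end{proof}

\section{A forking and nondividing formula over every set}

It remains to separate forking from dividing. Apart from some edges to the base, our formula says that $x$ is adjacent to at least half of an edgeless set.

\begin{theorem}\label{example}
Let $2\leq k\leq n-1$, and let $Q\subseteq C$ be a clique of size $n-1-k$. Let $\bbar=(b_1,\ldots,b_{2k})$ consist of distinct, pairwise nonadjacent vertices of $\HH\setminus C$, each having $Q$ as its set of neighbors in $C$. Then
\[
\varphi(x,\bbar):=\bigvee_{Y\subseteq\bbar,\ |Y|=k}x\R QY
\]
forks over $C$ and does not divide over $C$.
\end{theorem}

\begin{proof}
For each $Y$ in the disjunction, $|QY|=n-1$, so $\neg K_n(Y/C)$. Apply Lemma \ref{diagonal} to $Y$. The diagonal forms an $(n-1)$-clique with $Q$, and this clique has no common neighbor. Thus each disjunct divides over $C$, and $\varphi(x,\bbar)$ forks over $C$.

Now let $(\bbar^l)_{l<\omega}$ be any $C$-indiscernible sequence starting with $\bbar$. We show that $\{\varphi(x,\bbar^l):l<\omega\}$ is consistent. If some $b^0_i$ has $k$ neighbors in $\bbar^1$, then $b^0_i$ itself satisfies $\varphi(x,\bbar^l)$ for all $l\geq1$, which suffices by indiscernibility.

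Otherwise, the number of pairs $(i,j)$ with $b^0_i\R b^1_j$ is at most $2k(k-1)<\binom{2k}{2}$. So for some $i\neq j$, neither $b^0_i\R b^1_j$ nor $b^0_j\R b^1_i$ holds. As $b_i$ and $b_j$ are nonadjacent, indiscernibility and Lemma \ref{columns} show that the union of columns $i$ and $j$ has no edges. Let $X$ be the union of $Q$, these two columns, and any $k-2$ other columns. Then $X$ is covered by $|Q|+1+(k-2)=n-2$ edgeless sets, so it is $K_{n-1}$-free. By Fact \ref{embed}, some $a\in\HH$ satisfies $a\R X$. This $a$ satisfies every $\varphi(x,\bbar^l)$.
\end{proof}

Given $C$ and $Q$, such a tuple $\bbar$ exists by Fact \ref{embed}, since a clique of $C\bbar$ that meets $\bbar$ has at most $n-k$ vertices. The case $k=2$, $C=Q$ is the example of \cite[Theorem 6.2]{Co}, and it completes the proof of the theorem in the introduction. The case $k=n-1$, $Q=\emptyset$ places no condition on $C$.

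\begin{corollary}
Over every set $C\subset\HH$, and in particular over every model, some formula in one variable forks and does not divide.
\end{corollary}

\section{Final remarks}

The proofs show where types and formulas part ways in $T_n$. An $R$-type has a completion with a least set of edges over each larger set, and this one completion detects forking. The formula of Theorem \ref{example} has instead one minimal completion for each disjunct. Each of them divides, but no indiscernible sequence witnesses this for all of them at once.

Some special feature of $T_n$ has to enter here. Conant and Kruckman \cite{CoKr} constructed a free amalgamation theory in which every set is an extension base, and yet some complete type forks without dividing.

\end{document}
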